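\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}

\title{Nodal curves and Lagrangian fibrations for IHS fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the base of a Lagrangian fibration of a projective
irreducible symplectic fourfold is the projective plane. A count of sections
leaves one singular candidate, and it is ruled out by a nodal curve in its
smooth locus. No fixed point formula and no description of singular fibers or
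of their cohomology is needed.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic symplectic form on a complex manifold $M$ of dimension $2n$ is a
closed holomorphic two-form $\sigma$ which is non-degenerate at every point. An
$n$-dimensional subvariety is Lagrangian if $\sigma$ vanishes on its smooth
part. We call $M$ irreducible holomorphic symplectic (IHS) if it is compact,
K\"ahler and simply connected, and $\sigma$ spans $H^0(M,\Omega^2_M)$. In this
case $\chi(\cO_M)=n+1$, see \cite{Be}.

\begin{theorem}[Matsushita, \cite{Ma1}]\label{fano}
Let $\pi\colon M\to X$ be a surjective morphism with connected fibers from a
projective IHS manifold of dimension $2n$ to a normal projective variety with
$0<\dim X<2n$. Then the general fiber is a Lagrangian abelian variety. The
variety $X$ is $\QQ$-factorial and klt, has Picard number one, and $-K_X$ is
ample.
\end{theorem}

\begin{definition}
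A {\bf Lagrangian fibration} is a proper surjective holomorphic map with
connected fibers from a holomorphic symplectic K\"ahler manifold, compact or
not, to a normal complex space, whose general fiber is Lagrangian.
\end{definition}

\begin{theorem}[Matsushita, {\cite[Theorem 1]{Ma2}}]\label{equi}
Every irreducible component of every fiber of a Lagrangian fibration $Y\to B$
has dimension $\frac12\dim Y$.
\end{theorem}

This is a quick consequence of the torsion-freeness of higher direct images of
the canonical sheaf (Koll\'ar, Saito; see also \cite{Ta}). It shows that $B$ is
projective when $Y$ is, since $B$ is then a normal finite image of a complete
intersection in $Y$.

Hwang \cite{Hw} proved that in Theorem \ref{fano} a smooth base is a projective
space. For fourfolds, Ou \cite{Ou} showed that the base is either $\PP^2$ or a
certain del Pezzo surface with an $E_8$ singularity. Bogomolov and Kurnosov
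\cite{BK}, and Huybrechts and Xu \cite{HX}, excluded this surface by studying
actions of the binary icosahedral group on degenerations of abelian surfaces.
The outcome is the following theorem, of which we give a new proof.

\begin{theorem}\label{main}
If $M$ is a projective IHS fourfold and $\pi\colon M\to X$ is a Lagrangian
fibration onto a normal surface, then $X\simeq\PP^2$.
\end{theorem}

The simplest earlier proof known to us is due to M\"uller and Xu \cite{MX}.
They pass to a local uniformization $M'\to X'$ at a singular point of $X$ and
combine two substantial results. One is an equivariant form of the isomorphism
\begin{equation}\label{direct}
R^i\pi'_*\cO_{M'}\simeq\Omega^i_{X'},
\end{equation}
proved in \cite{Ma3} and again, with Hodge modules, in \cite{Sc}. The other is
the Lefschetz--Riemann--Roch theorem for singular schemes \cite{BFQ}, applied
to the central fiber. The isomorphism \eqref{direct} also underlies \cite{Ou}
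and the recent preprints treating all dimensions, see \cite{OAI,Li,Ki}.

Our proof uses neither of these results, nor any result of \cite{Ou,BK,HX}.
Apart from Theorems \ref{fano} and \ref{equi}, with which the earlier proofs
also begin, it needs only the Riemann--Roch and Bochner--Kodaira formulas for
one line bundle on the smooth fourfold $M$, and textbook surface theory. About
the fibers over singular points of $X$ we use nothing but their dimension.

The new step is Lemma \ref{node}, which applies Theorem \ref{equi} to a second
fibration constructed from $\pi$. It replaces all the arguments with group
actions. The neighborhoods of immersed curves used there are familiar from the
work of Nori \cite{No}. The idea of applying Riemann--Roch on $M$ to Weil
divisors of $X$, and so reaching the $E_8$ surfaces, is Ou's; see also
\cite{KV}. Lemma \ref{count} is an inequality in place of an identity which he
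derives from \eqref{direct}. We prove it directly, with a Bochner argument of
the kind found in \cite{En,Ta} and the contraction with a K\"ahler class which
appears in \cite{Ma3}.

\section{The base of a fibered IHS fourfold}

This section contains the whole proof of Theorem \ref{main}. The plan is as
follows. The class group of $X$ is generated by an ample divisor $H$, and three
sections of $H$ are enough to identify $X$ with $\PP^2$. Riemann--Roch on $M$
provides them unless $X$ is a del Pezzo surface of degree one which has a nodal
anticanonical curve in its smooth locus. We begin by showing that such a curve
cannot exist.

Let $X^\circ$ be the smooth locus of $X$, and fix a K\"ahler form $\kappa$ on
$M$.

\begin{lemma}\label{node}
There is no compact rational curve $C\subset X^\circ$ with at most nodes as
singularities and with $-K_X\cdot C=1$.
\end{lemma}

\begin{proof}
The normalization $\nu\colon\PP^1\to X^\circ$ of such a curve is an immersion.
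Its normal bundle has degree $-K_X\cdot C-2=-1$. Choose a Riemannian metric on
$X^\circ$. On a small disc bundle $V$ in the normal bundle, the exponential map
$V\to X^\circ$ is a local diffeomorphism extending $\nu$. Pull back the complex
structure to $V$. The zero section becomes a smooth rational curve $E\subset V$
with $E^2=-1$. Let $V\to B$ be its contraction to a smooth point $b$
\cite[III.4.1]{BHPV}.

Put $Y=V\times_XM$. The projection $Y\to M$ is a local biholomorphism, so
$\kappa$ and $\sigma$ make $Y$ a holomorphic symplectic K\"ahler fourfold. The
composition
\[
Y\longrightarrow V\longrightarrow B
\]
is proper and surjective with connected fibers, and its fibers over
$B\setminus\{b\}$ are fibers of $\pi$. Thus it is a Lagrangian fibration. Its
fiber over $b$ is the preimage of $E$, which has dimension three. This
contradicts Theorem \ref{equi}.
\end{proof}

By Theorem \ref{equi}, the complement of $M^\circ=\pi^{-1}(X^\circ)$ in $M$ has
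codimension at least two. Hence there is a pull-back map
\[
\pi^*\colon\Cl(X)=\Pic(X^\circ)\longrightarrow\Pic(M^\circ)=\Pic(M).
\]
Since $\pi_*\cO_M=\cO_X$, it is injective and preserves spaces of global
sections. Let $\mu\colon S\to X$ be the minimal resolution. A klt Fano surface
is rational, so the lattice $\Pic(S)$ is unimodular.

\begin{lemma}\label{class}
We have $\Cl(X)=\ZZ H$ with $H$ ample, and all members of $|H|$ are reduced and
irreducible. Two distinct members meet in exactly one point $p$, and both
curves are smooth at $p$. If $p\in X^\circ$, then $H$ is Cartier and $H^2=1$.
\end{lemma}

\begin{proof}
As $M$ is simply connected, $\Pic(M)$ is free of finite rank and has no
non-zero numerically trivial element. The same then holds for $\Cl(X)$. By
Theorem \ref{fano} we get $\Cl(X)=\ZZ H$ with $H$ ample. The class of any curve
is a positive multiple of $H$, so the members of $|H|$ are prime divisors.

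By unimodularity there is $N\in\Pic(S)$ such that $\mu_*D\sim(N\cdot D)H$ for
all $D\in\Pic(S)$. It has degree zero on the exceptional curves. The
singularities of $X$ are rational, so $N$ is the pull-back of a Cartier divisor
on $X$ \cite{Ar}, say $dH$. Taking $D$ with $\mu_*D=H$, we find $dH^2=1$.

For distinct $C,C'\in|H|$, the Cartier divisor $dC'$ therefore cuts out on $C$
a subscheme of length one. This is a single point $p$, and its maximal ideal in
$\cO_{C,p}$ is principal. So $C$ is smooth at $p$, and by symmetry so is $C'$.
If $p\in X^\circ$, then $C'$ itself is Cartier at $p$, so the length is
divisible by $d$. Hence $d=1$.
\end{proof}

\begin{lemma}\label{count}
We have
\[
h^0(X,H)+h^0(X,K_X+H)\ \geq\ 3+h^0\big(X^\circ,\Omega^1_{X^\circ}(H)\big).
\]
\end{lemma}

\begin{proof}
Put $L=\pi^*H$ and let $F$ be a general fiber. Then $L^4=0$, and $L^2$ is
numerically a rational multiple of $F$. The tangent and normal bundles of $F$
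are trivial, so $c_2(M)\cdot F=0$. Riemann--Roch gives
\[
\chi(M,L)=\tfrac1{24}L^4+\tfrac1{24}c_2(M)\cdot L^2+\chi(\cO_M)=3.
\]
We have $h^0(L)=h^0(X,H)$ and $h^4(L)=h^0(L^{-1})=0$. So it is enough to prove
\[
h^1(L)\geq h^0\big(X^\circ,\Omega^1_{X^\circ}(H)\big)
\qquad\text{and}\qquad
h^2(L)\leq h^0(X,K_X+H).
\]

Let $\beta$ be a non-zero section of $\Omega^1_{X^\circ}(H)$. The equation
$\iota_v\sigma=\pi^*\beta$ defines a section $v$ of $T_M\otimes L$ on
$M^\circ$, and hence on $M$. The contraction $\iota_v\kappa$ is a
$\bar\partial$-closed $(0,1)$-form with values in $L$. On the general fiber $F$
the bundle $L$ is trivial and $v$ is non-zero. Since $F$ is Lagrangian, $v$ is
tangent to $F$, so it is a constant vector field on this torus. The form
$\kappa|_F$ is cohomologous to a constant K\"ahler form. Therefore
$\iota_v\kappa|_F$ is cohomologous to a non-zero constant $(0,1)$-form, and is
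not $\bar\partial$-exact. Thus the linear map
$\beta\mapsto[\iota_v\kappa]\in H^1(M,L)$ is injective. This proves the first
inequality.

For the second, note that $h^2(L)=h^2(L^{-1})$ by Serre duality. Embed $X$ in a
projective space by a multiple of $H$. This gives $L$ a smooth metric whose
curvature form $\theta\geq0$ is a positive multiple of the pull-back of the
Fubini--Study form. Let $\alpha$ be a harmonic $(0,2)$-form with values in
$L^{-1}$. At each point choose a unitary coframe $\xi_1,\dots,\xi_4$ with
$\theta=i\sum\lambda_j\,\xi_j\wedge\bar\xi_j$ and
$\lambda_1\geq\dots\geq\lambda_4\geq0$, and write
$\alpha=\sum_{|J|=2}\alpha_J\bar\xi_J$. The Bochner--Kodaira--Nakano identity
\cite[Ch.~VII, \S\S1--2]{De} reads
\[
0=\|D'\alpha\|^2+\int_M\sum_J\Big(\sum_{j\notin J}\lambda_j\Big)|\alpha_J|^2\,dV,
\]
where $D'$ is the $(1,0)$-part of the Chern connection. All the terms are
non-negative, so they vanish. The metric identifies the conjugate of $L^{-1}$
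with $L$, and $D'\alpha=0$ says that $\bar\alpha$ is a holomorphic section of
$\Omega^2_M\otimes L$.

Let $U\subset X^\circ$ be the open set over which $\pi$ is smooth. On
$\pi^{-1}(U)$ we have $\lambda_1,\lambda_2>0$, and $\xi_1,\xi_2$ span
$\pi^*\Omega^1_U$. There $\alpha_J=0$ unless $J=\{1,2\}$. As the fibers are
compact and connected, it follows that $\bar\alpha=\pi^*w$ for a holomorphic
section $w$ of $\Omega^2_U(H)$.

It remains to extend $w$ to $X$. Over a general point of a curve
$\{z_1=0\}\subset X\setminus U$ there is a point of $M$ near which $\pi$ has
the form $(z_1,z_2)=(y_1^e,y_2)$ in suitable coordinates, with $e\geq1$. If
$w=\varphi\,dz_1\wedge dz_2$ locally, then
\[
\bar\alpha=e\,y_1^{e-1}\varphi(y_1^e,y_2)\,dy_1\wedge dy_2.
\]
This form is holomorphic, so the Laurent series of $\varphi$ has no negative
powers of $z_1$. Hence $w$ extends outside a finite set, and by normality it
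defines an element of $H^0(X,K_X+H)$. The map $\alpha\mapsto w$ is
conjugate-linear and injective, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $h^0(X,H)\geq3$. Choose $p\in X^\circ$ outside the base
locus of $|H|$, and two distinct members through $p$. By Lemma \ref{class},
they have no other common point, $H$ is Cartier, and $H^2=1$. So $|H|$ has no
base points, and it defines a finite birational morphism onto a surface of
degree one, that is, onto a plane. Such a morphism is an isomorphism.

Suppose now that $h^0(X,H)\leq2$. We shall obtain a contradiction. By Lemma
\ref{count}, the divisor $K_X+H$ has a non-zero section. Since $-K_X$ is a
positive multiple of $H$, this forces $-K_X\sim H$. Then
$\Omega^1_{X^\circ}(H)\simeq T_{X^\circ}$, and Lemma \ref{count} gives
\begin{equation}\label{pencil}
h^0(X,-K_X)=2,\qquad H^0(X^\circ,T_{X^\circ})=0.
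\end{equation}

We claim that the unique base point $p$ of the pencil $|H|$ lies in $X^\circ$.
A general member $C$ is smooth at $p$ by Lemma \ref{class}, and elsewhere by
Bertini's theorem. Its ideal sheaf is isomorphic to $\omega_X$, so there is an
exact sequence
\[
H^1(C,\cO_C)\longrightarrow H^2(X,\omega_X)=\CC\longrightarrow H^2(X,\cO_X)=0.
\]
Thus $C$ has genus $g\geq1$. Let $\widetilde C\subset S$ be its strict
transform, and write $\mu^*K_X=K_S+\Delta_1$ and
$\mu^*C=\widetilde C+\Delta_2$. Both exceptional $\QQ$-divisors $\Delta_i$ are
effective, the first because $\mu$ is minimal. Since $K_X+C\sim0$, adjunction
gives
\[
0\leq2g-2=(K_S+\widetilde C)\cdot\widetilde C=-(\Delta_1+\Delta_2)\cdot\widetilde C.
\]
If $p$ were singular on $X$, the support of $\Delta_2$ would contain
$\mu^{-1}(p)$, and the right-hand side would be negative. This proves the
claim.

By Lemma \ref{class}, $K_X$ is now Cartier and $K_X^2=1$. So $X$ is a del Pezzo
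surface of degree one with Du Val singularities. Every such surface is a
hypersurface
\[
y^2=x^3+A_4(s,t)\,x+A_6(s,t)\qquad\text{in }\PP(1,1,2,3),
\]
where $A_k$ is a form of degree $k$ and $s,t$ span $H^0(X,-K_X)$
\cite[\S8.3]{Do}. Since $K_X$ generates $\Cl(X)$, the lattice $\Pic(S)$ is the
orthogonal sum of $\ZZ K_S$ and the root lattice spanned by the exceptional
curves. This root lattice is therefore unimodular of rank $9-K_S^2=8$. Hence
$X$ has exactly one singular point, and it is of type $E_8$. We may assume that
it lies on $t=0$. A Weierstrass equation has an $E_8$ point over $t=0$, that
is, a fiber of Kodaira type $II^*$, exactly when $\operatorname{ord}_tA_4\geq4$
and $\operatorname{ord}_tA_6=5$ \cite[IV.3.1]{Mi}. After replacing $s$ by the
linear form $A_6/t^5$, the equation becomes
\[
y^2=x^3+a\,t^4x+s\,t^5,\qquad a\in\CC.
\]

If $a=0$, then $\CC^*$ acts non-trivially on $X$ by
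$(s,t,x,y)\mapsto(\lambda^{-5}s,\lambda t,x,y)$. The resulting vector field
contradicts \eqref{pencil}.

If $a\neq0$, choose $c$ with $4a^3+27c^2=0$. The anticanonical curve
$\{s=ct\}$ is the nodal cubic $y^2=x^3+ax+c$, completed by the smooth point
$p$. It meets $\{t=0\}$ only at $p$, so it lies in $X^\circ$. Its anticanonical
degree is $K_X^2=1$. This contradicts Lemma \ref{node}.
\end{proof}

\section{Immersions into the base in higher dimensions}

We end with a remark which is not needed for Theorem \ref{main}. Lemma
\ref{node} uses only the part of the fibration near the curve, and it has an
analogue in every dimension.

\begin{proposition}
Let $M\to X$ be a Lagrangian fibration with $\dim X=n$. Let $\nu$ be a
holomorphic immersion of a compact connected complex manifold $Z$ into the
smooth locus of $X$, where $0<\dim Z<n$. Then the conormal bundle of $\nu$ is
not ample.
\end{proposition}

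\begin{proof}
As in Lemma \ref{node}, extend $\nu$ to a local biholomorphism $V\to X$ from a
complex manifold $V\supset Z$. If the conormal bundle is ample, Grauert's
criterion \cite{Gr} gives a contraction $V\to B$ of $Z$ to a point of a normal
complex space. Then $V\times_XM\to B$ is a Lagrangian fibration with a fiber of
dimension $n+\dim Z$, contrary to Theorem \ref{equi}.
\end{proof}

The rest of our argument depends on the intersection theory of surfaces, and we
make no claim that it determines the base for $n>2$.

\end{document}
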